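\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Semi-classical measures on H-type groups]{An elementary construction of semi-classical measures on H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

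\begin{abstract}
We give a short proof of the theorem of Fermanian Kammerer and Fischer on the existence, uniqueness and total mass of semi-classical measures on H-type groups. The proof uses Euclidean Fourier analysis and basic measure theory, and needs neither a symbolic calculus nor the theory of $C^*$-algebras. We pass to the limit above the space of positions and central frequencies. Above each point of this space, one inequality produces a positive trace-class operator if the frequency is non-zero, and a positive measure on the one-dimensional representations if it is zero.
\end{abstract}

\maketitle

\section{Introduction}

An H-type group $G$ is a nilpotent Lie group of step~2 whose irreducible unitary representations are of two kinds. A non-zero frequency $\lambda$ of the center carries a single representation, of infinite dimension, while the frequency $\lambda=0$ carries a Euclidean space of characters. Fermanian Kammerer and Fischer \cite[Theorem~4.1]{FF} proved that a bounded family in $L^2(G)$ has semi-classical measures. These are positive operator-valued measures on $G\times\widehat G$, and they may charge representations of both kinds. The purpose of this note is to prove that theorem, restated as Theorem~\ref{thm:main} below, by elementary means.

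\medskip

In Euclidean space, semi-classical measures go back to G\'erard \cite{Ge} and to Lions and Paul \cite{LP}. They can be obtained as weak limits of the positive densities given by a windowed Fourier transform. They can also be obtained from limits of characteristic functions and Bochner's theorem, as Ammari and Nier \cite{AN} and Falconi \cite{Fa} do in infinite dimension.

\medskip

On groups, the constructions that we know of rest on operator algebras. The proof in \cite{FF}, which adapts \cite{FF0}, first derives the positivity of the limit functional from a symbolic calculus. It extends this functional to a $C^*$-algebra of symbols, which is shown to be of type~I with spectrum $G\times\widehat G$. The measure and its uniqueness then come from the GNS construction and from the multiplicity theory of direct integrals \cite[Theorem~8.6.6]{Di}. Later accounts keep the $C^*$-algebraic point of view, see \cite{Fi1,Fi2,Be}. The Wick quantization of Benedetto, Fermanian Kammerer and Fischer \cite{BFF} gives a direct route to positivity. It still leaves the limit to be identified, and this is the real difficulty: the positive approximations live on the infinite-dimensional representations, while their limit may live on the characters. For the Baouendi--Grushin operator, Arnaiz and Sun \cite{AS} obtain a related splitting into scalar and operator-valued measures by two-microlocal methods.

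\medskip

Our argument starts from positive trace-class approximations $\Gamma^\eps(x,\lambda)$. We take a weak limit $\mu$ of the scalar densities $\Tr\Gamma^\eps$ on the Euclidean space of all pairs $(x,\lambda)$, with $\lambda=0$ included. The duality between $L^1$ and $L^\infty$ writes the limit functional as an integral against $\mu$ of linear forms $L_{x,\lambda}$. The obvious inequality $\Tr\big((\Id-A)^*(\Id-A)\Gamma^\eps\big)\geq0$ becomes
\[
1-2\re L_{x,\lambda}(A)+L_{x,\lambda}(A^*A)\geq 0 .
\]
For $\lambda\neq0$, testing it on projections shows that $L_{x,\lambda}$ is a positive operator of trace at most~$1$. For $\lambda=0$, testing it on cut-off functions shows that $L_{x,0}$ is a positive measure of mass at most~$1$. Together these form the semi-classical measure. Its uniqueness is the injectivity of the Euclidean Fourier transform of measures.

\medskip

Two ingredients are known, and we prove both in full. Proposition~\ref{prop:window} is a qualitative form of the comparison between the Wick and Kohn--Nirenberg quantizations in \cite{BFF}; the windowed transform and the kernel \eqref{eq:wick} are theirs. Proposition~\ref{prop:fibre} is a variant of Bochner's theorem and of its quantum analogue, due to Kastler \cite{Ks} and to Loupias and Miracle-Sole \cite{LM}. Our contribution is to reduce the theorem to these two statements by working above each point $(x,\lambda)$. The reduction uses the explicit representations of H-type groups, and we do not treat the extension to general graded groups mentioned in \cite[Remark~4.4]{FF}.

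\medskip

Section~\ref{sec:groups} fixes the notation. Section~\ref{sec:op} defines the operators and constructs the positive approximations. The theorem is stated and proved in Section~\ref{sec:measures}, and Section~\ref{sec:example} gives an example.

\section{H-type groups}\label{sec:groups}

We keep the conventions of \cite{FF}. In exponential coordinates, $G=\fv\times\fz$ is a product of two Euclidean spaces, with the law
\[
(v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12[v,v']\big).
\]
The H-type condition \cite{Kp} says that, for each $\lambda\in\fz^*$, the skew-symmetric endomorphism of $\fv$ associated with the form $\lambda([\cdot,\cdot])$ has square $-|\lambda|^2\Id$. We write $\dim\fv=2d$. The Lebesgue measure is invariant under left and right translations. The dilations $\delta_r(v,z)=(rv,r^2z)$ are automorphisms with Jacobian $r^Q$, where $Q=2d+2\dim\fz$. We set
\[
f*g(x)=\int_G f(xw^{-1})g(w)\,dw,\qquad f^*(x)=\overline{f(x^{-1})}.
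\]
Inner products are linear in the first variable, and $\Phi\otimes\Psi^*$ denotes the operator $(\cdot,\Psi)\Phi$.

\subsection{Irreducible unitary representations}

For $\lambda\neq0$, fix orthonormal coordinates $v=(p,q)\in\R^d\times\R^d$ in which $\lambda([v,v'])=|\lambda|(p\cdot q'-p'\cdot q)$. We take them to be Borel functions of $\lambda/|\lambda|$, as the Gram--Schmidt process allows; no continuity is required. The representation $\pi^\lambda$ acts on $L^2(\R^d)$ by
\begin{equation}\label{eq:rep}
\pi^\lambda_{(v,z)}\Phi(\xi)=e^{i\lambda(z)+\frac i2|\lambda|p\cdot q+i\sqrt{|\lambda|}\,\xi\cdot q}\,\Phi\big(\xi+\sqrt{|\lambda|}\,p\big).
\end{equation}
We abbreviate $\pi^\lambda_{(v,0)}$ to $\pi^\lambda_v$. For $\omega\in\fv^*$, the character $\pi^{0,\omega}_{(v,z)}=e^{i\omega(v)}$ acts on $\mathbb C$. These representations parametrize the unitary dual, and we regard it as the Borel space
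\[
\widehat G=(\fz^*\setminus\{0\})\sqcup\fv^* .
\]

\subsection{The Fourier transform}

For $f\in L^1(G)$ and $\pi\in\widehat G$, set $\widehat f(\pi)=\int_G f(x)\pi_x^*\,dx$. Then
\begin{equation}\label{eq:conv}
\widehat{f*g}=\widehat g\,\widehat f,\qquad \widehat{f*f^*}=(\widehat f\,)^*\widehat f .
\end{equation}
We write $\widehat f(\lambda)=\widehat f(\pi^\lambda)$ for $\lambda\ne0$, and we let $\widehat f(0)$ denote the \emph{function} $\omega\mapsto\widehat f(\pi^{0,\omega})$. For every $\lambda\in\fz^*$ we then have
\[
\widehat f(\lambda)=W_\lambda(f^\lambda),\qquad f^\lambda(v)=\int_{\fz}f(v,z)e^{-i\lambda(z)}\,dz,
\]
where, for $g\in L^1(\fv)$,
\[
W_\lambda(g)=\int_\fv g(v)(\pi_v^\lambda)^*\,dv\quad(\lambda\neq0),\qquad
W_0(g)(\omega)=\int_\fv g(v)e^{-i\omega(v)}\,dv .
\]
For $\lambda\neq0$, let $\cB_\lambda$ be the algebra of operators on $L^2(\R^d)$ with integral kernel in $\cS(\R^{2d})$. Let $\cB_0=\cS(\fv^*)$, with the pointwise product and with complex conjugation as adjoint. Each $\cB_\lambda$ carries the Schwartz topology, for which its product and its adjoint are continuous. The following lemma is classical, see \cite[Chapter~1]{Fo}.

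\begin{lemma}\label{lem:weyl}
For every $\lambda\in\fz^*$, the map $W_\lambda:\cS(\fv)\to\cB_\lambda$ is a topological isomorphism. Hence $f\mapsto\widehat f(\lambda)$ maps $\cS(G)$ continuously onto $\cB_\lambda$. For $\lambda\neq0$ and $\Phi,\Psi\in\cS(\R^d)$,
\begin{equation}\label{eq:rankone}
W_\lambda^{-1}(\Phi\otimes\Psi^*)(v)=(2\pi)^{-d}|\lambda|^d\,(\pi^\lambda_v\Phi,\Psi).
\end{equation}
\end{lemma}

\begin{proof}
The map $W_0$ is the Euclidean Fourier transform. If $s=\sqrt{|\lambda|}>0$, then by \eqref{eq:rep} the integral kernel of $W_\lambda(g)$ is
\begin{equation}\label{eq:weylkernel}
(\xi,\eta)\longmapsto s^{-d}\int_{\R^d}g\Big(\frac{\xi-\eta}{s},q\Big)e^{-is\,q\cdot(\xi+\eta)/2}\,dq .
\end{equation}
This is a partial Fourier transform followed by an invertible linear change of variables. Inverting it gives \eqref{eq:rankone}. Finally, $f\mapsto f^\lambda$ maps $\cS(G)$ continuously onto $\cS(\fv)$.
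\end{proof}

Formula \eqref{eq:weylkernel} and the Euclidean Plancherel theorem also give the Plancherel formula of $G$: with $c_0=(2\pi)^{-d-\dim\fz}$,
\begin{equation}\label{eq:plancherel}
(f,g)_{L^2(G)}=c_0\int_{\fz^*\setminus\{0\}}\Tr\big(\widehat f(\lambda)\,\widehat g(\lambda)^*\big)|\lambda|^d\,d\lambda,\qquad f,g\in L^1(G)\cap L^2(G).
\end{equation}

\section{Semi-classical pseudodifferential operators}\label{sec:op}

\subsection{Symbols and their quantization}

The class $\cA_0$ consists of the symbols $\sigma(x,\pi)=\widehat{\kappa_x}(\pi)$ whose kernel $x\mapsto\kappa_x$ belongs to $C_c^\infty(G;\cS(G))$. For $\eps>0$ and $u\in\cS(G)$, one sets
\begin{align*}
\Op_\eps(\sigma)u(x)&=c_0\int_{\fz^*\setminus\{0\}}\Tr\big(\pi_x^\lambda\,\sigma(x,\eps^2\lambda)\,\widehat u(\lambda)\big)|\lambda|^d\,d\lambda\\
&=\int_G\kappa_x(w)\,u(x\,\delta_\eps w^{-1})\,dw .
\end{align*}
The two expressions agree by Fourier inversion and \eqref{eq:conv}, since $\pi^{\eps^2\lambda}_w=\pi^\lambda_{\delta_\eps w}$. By Minkowski's inequality, the second one defines an operator on $L^2(G)$ of norm at most
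\[
N(\kappa):=\int_G\sup_{x\in G}|\kappa_x(w)|\,dw .
\]

From now on $(u^\eps)_{\eps>0}$ is a bounded family in $L^2(G)$. For any continuous kernel with $N(\kappa)<\infty$, put
\begin{equation}\label{eq:ell}
\ell_\eps(\kappa)=\int_{G\times G}\kappa_x(w)\,u^\eps(x\,\delta_\eps w^{-1})\,\overline{u^\eps(x)}\,dx\,dw .
\end{equation}
This is $(\Op_\eps(\sigma)u^\eps,u^\eps)$ when $\kappa$ is the kernel of $\sigma\in\cA_0$. The Cauchy--Schwarz inequality in $x$ gives
\begin{equation}\label{eq:bound}
|\ell_\eps(\kappa)|\leq N(\kappa)\,\|u^\eps\|_{L^2}^2 .
\end{equation}

\subsection{Positive approximation}

We write $y=(x,\lambda)$ for the points of the Euclidean space $Y=G\times\fz^*$, and $dy=dx\,d\lambda$.

\begin{proposition}\label{prop:window}
There are measurable fields $\Gamma^\eps(y)$ of non-negative trace-class operators on $L^2(\R^d)$, defined for almost every $y\in Y$, such that $\int_Y\Tr\Gamma^\eps\,dy=\|u^\eps\|_{L^2}^2$ and, for each $\sigma\in\cA_0$,
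\[
(\Op_\eps(\sigma)u^\eps,u^\eps)=\int_Y\Tr\big(\sigma(y)\Gamma^\eps(y)\big)\,dy+o(1)\qquad(\eps\to0).
\]
\end{proposition}

\begin{proof}
Fix a real function $a\in C_c^\infty(G)$ with $\|a\|_{L^2}=1$. With $r=\sqrt\eps$, set
\[
U_x(t)=r^{Q/2}a(\delta_rt)\,u^\eps(x\,\delta_\eps t),\qquad
\Gamma^\eps(x,\lambda)=c_0|\lambda|^d\,\widehat{U_x}(\lambda)\,\widehat{U_x}(\lambda)^* .
\]
By \eqref{eq:plancherel}, $\int_Y\Tr\Gamma^\eps\,dy=\int_G\|U_x\|_{L^2}^2\,dx=\|u^\eps\|_{L^2}^2$. By \eqref{eq:conv} and \eqref{eq:plancherel},
\[
\int_Y\Tr(\sigma\Gamma^\eps)\,dy=\int_G(U_x*\kappa_x,U_x)\,dx
=\int_{G^3}\kappa_x(w)\,U_x(tw^{-1})\,\overline{U_x(t)}\,dw\,dt\,dx .
\]
Take $x\,\delta_\eps t$ and $\delta_rt$ as new variables in place of $x$ and $t$. The last integral becomes $\ell_\eps(\kappa^{(r)})$, where
\begin{equation}\label{eq:wick}
\kappa^{(r)}_x(w)=\int_G\kappa_{x\,\delta_rt^{-1}}(w)\,a(t\,\delta_rw^{-1})\,a(t)\,dt .
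\end{equation}
For fixed $w$, the functions $a$ and $x\mapsto\kappa_x(w)$ are continuous with compact support, so $\kappa_x^{(r)}(w)\to\kappa_x(w)$ uniformly in $x$ as $r\to0$. Moreover $\sup_x|\kappa^{(r)}_x(w)|\leq\sup_x|\kappa_x(w)|$ by the Cauchy--Schwarz inequality. Dominated convergence gives $N(\kappa^{(r)}-\kappa)\to0$, and we conclude by \eqref{eq:bound}.
\end{proof}

\section{Semi-classical measures}\label{sec:measures}

\subsection{Positive forms at a fixed central frequency}

As usual, writing $c\geq0$ for a complex number $c$ includes the statement that $c$ is real.

\begin{proposition}\label{prop:fibre}
Let $\lambda\in\fz^*$, and let $L$ be a continuous linear form on $\cB_\lambda$ such that
\begin{equation}\label{eq:key}
1-2\re L(A)+L(A^*A)\geq0\qquad\text{for all }A\in\cB_\lambda .
\end{equation}
\begin{enumerate}
\item If $\lambda\neq0$, then $L(A)=\Tr(AT)$ for an operator $T\geq0$ with $\Tr T\leq1$.
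\item If $\lambda=0$, then $L(A)=\int A\,d\nu$ for a measure $\nu\geq0$ on $\fv^*$ with $\nu(\fv^*)\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $A$ by $tA$ and letting $t\to+\infty$ shows that $L(A^*A)\geq0$.

(1) For an orthogonal projection $P\in\cB_\lambda$ we have $P^*P=P$, so \eqref{eq:key} gives $0\leq L(P)\leq1$. Projections of rank one show that $0\leq L(\Phi\otimes\Phi^*)\leq\|\Phi\|_{L^2}^2$ for $\Phi\in\cS(\R^d)$. Hence there is a bounded operator $T\geq0$ with
\begin{equation}\label{eq:T}
(T\Phi,\Psi)=L(\Phi\otimes\Psi^*),\qquad\Phi,\Psi\in\cS(\R^d).
\end{equation}
Projections onto spans of finitely many Hermite functions show that $\Tr T\leq1$. The continuous forms $L$ and $A\mapsto\Tr(AT)$ agree on the operators $\Phi\otimes\Psi^*$, whose span is dense in $\cB_\lambda$, so they are equal.

(2) Let $A\in C_c^\infty(\fv^*)$ be non-negative, and let $\chi\in C_c^\infty(\fv^*)$ be real and equal to $1$ on the support of $A$. For $t>0$ we have $A+t\chi^2=(\chi\sqrt{A+t}\,)^2$, so $L(A)+tL(\chi^2)\geq0$. Thus $L(A)\geq0$, and $L$ is given on $C_c^\infty(\fv^*)$ by a positive Radon measure $\nu$. If $0\leq A\leq1$, then \eqref{eq:key} gives $2L(A)\leq1+L(A^2)\leq1+L(A)$. Hence $\nu(\fv^*)\leq1$, and the formula extends to $\cS(\fv^*)$ by density.
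\end{proof}

\subsection{The theorem}

We use the operator-valued measures of \cite{FF}.

\begin{definition}\label{def:pairs}
An element of $\mathcal M_1^+(G\times\widehat G)$ is a pair $(\gamma,\Gamma)$. Here $\gamma$ is a positive Radon measure on $G\times\widehat G$, and $\Gamma(x,\pi)$ is a measurable field of non-negative trace-class operators on the spaces of the representations $\pi$, with $\Tr\Gamma$ locally $\gamma$-integrable. The part of $\gamma$ carried by $\{\Gamma=0\}$ is disregarded. Two pairs are \emph{equivalent} if $d\gamma'=h\,d\gamma$ and $\Gamma'=h^{-1}\Gamma$ almost everywhere, for a measurable function $h>0$.
\end{definition}

\begin{theorem}[Fermanian Kammerer and Fischer]\label{thm:main}
For every bounded family $(u^\eps)_{\eps>0}$ in $L^2(G)$, one can find positive numbers $\eps_k\to0$ and $(\gamma,\Gamma)\in\mathcal M_1^+(G\times\widehat G)$ such that, for all $\sigma\in\cA_0$,
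\begin{equation}\label{eq:main}
\lim_{k\to\infty}\big(\Op_{\eps_k}(\sigma)u^{\eps_k},u^{\eps_k}\big)=\int_{G\times\widehat G}\Tr\big(\sigma(x,\pi)\Gamma(x,\pi)\big)\,d\gamma(x,\pi).
\end{equation}
Any two pairs satisfying \eqref{eq:main} for the same sequence $(\eps_k)$ are equivalent, and each of them obeys
\begin{equation}\label{eq:mass}
\int_{G\times\widehat G}\Tr\Gamma\,d\gamma\leq\limsup_{\eps\to0}\|u^\eps\|_{L^2}^2 .
\end{equation}
\end{theorem}

\begin{remark}
The convention on $\{\Gamma=0\}$ is implicit in \cite{FF}. Any uniqueness statement needs it, since \eqref{eq:main} does not see this set. The topology of $\widehat G$ plays no role below: the measure that we construct is finite, and the proofs of \eqref{eq:mass} and of uniqueness apply to arbitrary positive Borel measures $\gamma$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}: existence}\label{sec:existence}

\emph{Step 1: weak limits.}
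Let $E=C_0(Y;L^1(\fv))$ be the separable Banach space of continuous maps $y\mapsto F_y\in L^1(\fv)$ that vanish at infinity. With $\Gamma^\eps$ as in Proposition~\ref{prop:window}, set
\[
d\mu_\eps=\Tr\Gamma^\eps(y)\,dy,\qquad
\Lambda_\eps(F)=\int_Y\Tr\big(W_\lambda(F_y)\,\Gamma^\eps(y)\big)\,dy\quad(F\in E).
\]
The measures $\mu_\eps$ have bounded mass. Since $\|W_\lambda(g)\|\leq\|g\|_{L^1}$ and $\Gamma^\eps\geq0$,
\[
|\Lambda_\eps(F)|\leq\int_Y\|F_y\|_{L^1}\,d\mu_\eps(y).
\]
So, along some sequence $\eps_k\to0$, the measures $\mu_\eps$ have a weak-$*$ limit $\mu\geq0$ in $C_0(Y)^*$, and the forms $\Lambda_\eps$ have a weak-$*$ limit $\Lambda$ in $E^*$. As $y\mapsto\|F_y\|_{L^1}$ belongs to $C_0(Y)$, the inequality passes to the limit:
\[
|\Lambda(F)|\leq\|F\|_{L^1(Y\times\fv,\;d\mu\,dv)} .
\]
By the duality between $L^1$ and $L^\infty$, there is a Borel function $\phi$ on $Y\times\fv$ with $|\phi|\leq1$ and $\Lambda(F)=\iint F_y(v)\phi(y,v)\,dv\,d\mu(y)$. By Lemma~\ref{lem:weyl}, the formula
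\begin{equation}\label{eq:Ly}
L_y(A)=\int_\fv W_\lambda^{-1}(A)(v)\,\phi(y,v)\,dv,\qquad y=(x,\lambda),
\end{equation}
defines a continuous linear form on $\cB_\lambda$ for every $y\in Y$.

If $\sigma\in\cA_0$ has kernel $\kappa$, then $F_y(v)=(\kappa_x)^\lambda(v)$ is a Schwartz function of $(x,\lambda,v)$. Thus $F\in E$, and $W_\lambda(F_y)=\sigma(y)$. Proposition~\ref{prop:window} gives
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\big(\Op_{\eps_k}(\sigma)u^{\eps_k},u^{\eps_k}\big)=\Lambda(F)=\int_YL_y\big(\sigma(y)\big)\,d\mu(y).
\end{equation}
Recall that $\sigma(x,0)$ is the function $\omega\mapsto\sigma(x,\pi^{0,\omega})$.

\medskip

\noindent\emph{Step 2: positivity.}
Let $f\in\cS(G)$, write $A_\lambda=\widehat f(\lambda)$, and let $\chi\in C_c(Y)$ be non-negative. By \eqref{eq:conv},
\begin{align*}
0&\leq\int_Y\chi\,\Tr\big((\Id-A_\lambda)^*(\Id-A_\lambda)\,\Gamma^\eps\big)\,dy\\
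&=\int_Y\chi\,d\mu_\eps-2\re\Lambda_\eps\big(\chi f^\lambda\big)+\Lambda_\eps\big(\chi\,(f*f^*)^\lambda\big).
\end{align*}
In the limit we get
\[
\int_Y\chi(y)\,\big[1-2\re L_y(A_\lambda)+L_y(A_\lambda^*A_\lambda)\big]\,d\mu(y)\geq0 .
\]
Since $\chi$ is arbitrary, the bracket is non-negative outside a Borel $\mu$-null set. One such set serves for all $f$ in a countable dense subset of $\cS(G)$. By Lemma~\ref{lem:weyl}, the corresponding $A_\lambda$ are dense in $\cB_\lambda$ for every $\lambda$, so $L_y$ satisfies \eqref{eq:key} outside this null set. We set $\phi(y,\cdot)=0$ on the null set, and then \eqref{eq:key} holds for all $y$.

\medskip

\noindent\emph{Step 3: the pair $(\gamma,\Gamma)$.}
Proposition~\ref{prop:fibre} represents $L_y$ by an operator $T_y$ when $\lambda\neq0$, and by a measure $\nu_x$ when $y=(x,0)$. Both depend measurably on $y$. Indeed, \eqref{eq:T}, \eqref{eq:Ly} and \eqref{eq:rankone} give
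\[
(T_y\Phi,\Psi)=(2\pi)^{-d}|\lambda|^d\int_\fv(\pi_v^\lambda\Phi,\Psi)\,\phi(y,v)\,dv,
\]
which is Borel in $y$. Likewise, \eqref{eq:Ly} shows that $x\mapsto\int A\,d\nu_x$ is Borel for $A\in C_c^\infty(\fv^*)$, hence for every bounded Borel function $A$ by the monotone class theorem.

Let $\mu_0$ be the restriction of $\mu$ to $G\times\{0\}$, viewed as a measure on $G$. Define
\[
\begin{array}{lll}
d\gamma=d\mu(y),&\quad\Gamma=T_y&\quad\text{on }G\times(\fz^*\setminus\{0\}),\\[3pt]
d\gamma=d\nu_x(\omega)\,d\mu_0(x),&\quad\Gamma=1&\quad\text{on }G\times\fv^* .
\end{array}
\]
Then $\gamma$ is a finite Borel measure, $\Gamma\geq0$ and $\Tr\Gamma\leq1$, so $(\gamma,\Gamma)\in\mathcal M_1^+(G\times\widehat G)$. With this definition, \eqref{eq:limit} is exactly \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:main}: mass and uniqueness}

\emph{Mass.}
Let $(\gamma,\Gamma)$ be any pair satisfying \eqref{eq:main}. Choose $f_n\in C_c^\infty(G)$ non-negative, of integral $1$, with supports shrinking to the origin. Choose $\chi_n\in C_c^\infty(G)$ with $0\leq\chi_n\leq1$ and $\chi_n\to1$ pointwise. The symbols
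\[
\sigma_n(x,\pi)=\chi_n(x)\,\widehat{f_n}(\pi)^*\widehat{f_n}(\pi)
\]
are non-negative contractions that tend strongly to $\Id$ at each point. Hence $0\leq\Tr(\sigma_n\Gamma)\to\Tr\Gamma$. Their kernels $\chi_n(x)\,(f_n*f_n^*)(w)$ satisfy $N\leq1$. By \eqref{eq:bound} and \eqref{eq:main},
\[
\int\Tr(\sigma_n\Gamma)\,d\gamma\leq\limsup_{\eps\to0}\|u^\eps\|^2_{L^2},
\]
and Fatou's lemma gives \eqref{eq:mass}.

\medskip

\noindent\emph{Uniqueness.}
Let $(\gamma_1,\Gamma_1)$ and $(\gamma_2,\Gamma_2)$ satisfy \eqref{eq:main}. Passing to equivalent pairs, we may assume $\Tr\Gamma_j=1$. Then $\theta=\gamma_1+\gamma_2$ is finite by \eqref{eq:mass}. Set
\[
D=\frac{d\gamma_1}{d\theta}\,\Gamma_1-\frac{d\gamma_2}{d\theta}\,\Gamma_2 .
\]
It suffices to show that $D=0$ $\theta$-almost everywhere: taking traces then gives $\gamma_1=\gamma_2$, and $\Gamma_1=\Gamma_2$ almost everywhere follows.

Apply \eqref{eq:main} to $\sigma=\chi(x)\widehat f(\pi)$, with $\chi\in C_c^\infty(G)$ and $f\in\cS(G)$. The bounded continuous function $w\mapsto\int\chi(x)\Tr(\pi_w^*D)\,d\theta$ has integral zero against every $f$, so it vanishes. At $w=(v,z)$ this reads
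\[
\int_{G\times(\fz^*\setminus\{0\})}\chi(x)e^{-i\lambda(z)}\Tr\big((\pi_v^\lambda)^*D\big)\,d\theta
+\int_{G\times\fv^*}\chi(x)e^{-i\omega(v)}D\,d\theta=0 .
\]
Fix $v$. The two terms are the integrals of $\chi(x)e^{-i\lambda(z)}$ against two finite complex measures on $Y$, carried by $\{\lambda\neq0\}$ and by $\{\lambda=0\}$ respectively. Since $\chi$ and $z$ are arbitrary, the sum of these measures is zero, by the injectivity of the Euclidean Fourier transform. As they are mutually singular, each of them is zero.

The second term therefore vanishes for all $\chi$ and $v$, and the same injectivity gives $D=0$ almost everywhere on $G\times\fv^*$. From the first measure we get, for almost every $(x,\lambda)$ with $\lambda\neq0$, that $\Tr((\pi_v^\lambda)^*D(x,\lambda))=0$ for all $v$ in a countable dense set, and so for all $v$ by continuity. Integrating against the function \eqref{eq:rankone} gives $(D(x,\lambda)\Phi,\Psi)=0$ for all $\Phi,\Psi\in\cS(\R^d)$. Thus $D(x,\lambda)=0$. \qed

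\section{An example}\label{sec:example}

It was shown in \cite[Section~5]{FF} that semi-classical measures can charge the characters. Horizontal plane waves give a simple instance. Let $b\in\cS(G)$ and $\omega_0\in\fv^*$, and set $u^\eps(v,z)=b(v,z)\,e^{i\omega_0(v)/\eps}$. By \eqref{eq:ell} and dominated convergence,
\begin{align*}
(\Op_\eps(\sigma)u^\eps,u^\eps)&=\int_{G\times G}\kappa_x(w)\,(\pi_w^{0,\omega_0})^*\,b(x\,\delta_\eps w^{-1})\,\overline{b(x)}\,dx\,dw\\
&\longrightarrow\int_G\sigma(x,\pi^{0,\omega_0})\,|b(x)|^2\,dx .
\end{align*}
The semi-classical measure is the product of $|b(x)|^2dx$ with the Dirac mass at $\pi^{0,\omega_0}$. It lies entirely above $\lambda=0$, although each $\mu_\eps$ is absolutely continuous. This is why the limit in Section~\ref{sec:existence} is taken on the whole of $G\times\fz^*$, and with test functions of $v$, which keep their meaning at $\lambda=0$.

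\end{document}
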